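\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Uniform Ballot Theorem in Every Dimension\\ and Walks with Drift in Non-Convex Cones}
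\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Bertrand's ballot theorem, a simple random walk that reaches $z>0$ after $n$ steps has stayed positive with probability $z/n$. This is also the probability that the walk with drift $z/n$ stays positive forever. We prove that these two probabilities agree asymptotically in every dimension, for every finite weighted step set, when the running average of the walk is confined to a Lipschitz open set. The result is uniform up to the boundary of that set, including its edges and corners, and the probability has the size of a positive solution of one elliptic equation. Earlier local limit theorems for general cones require the endpoint to be within $O(\sqrt n)$ of the apex, or to escape along an interior direction. As an application we find the order of the exit time tail for walks with any drift in any Lipschitz cone, and its exact asymptotics for rational polyhedral cones. Convexity is not assumed, and without it logarithmic factors can appear.
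\end{abstract}

Ballot problems ask for the proportion of lattice paths with a given endpoint that obey a constraint at every step. The subject begins with Bertrand~\cite{Ber}, and in one dimension it is well understood. There are exact formulas for special step sets~\cite{Tak,AR1}, and sharp estimates for general ones~\cite{AR2,Ford,GX}. In higher dimensions, exact formulas need algebraic structure. Examples are MacMahon's formula for totally ordered candidates~\cite{Mac}, the reflection principle in Weyl chambers~\cite{GZ}, and the solutions of particular models in the three-quarter plane~\cite{BM,RTr,BMW}.

For general step sets and cones, the main tool has been the comparison with Brownian motion developed by Denisov and Wachtel~\cite{DW15}. It describes endpoints at distance $O(\sqrt n)$ from the apex. Most endpoints are much further away, and when they lie near a face of the cone the walk feels the boundary throughout its life. In this paper we treat these ranges together. We read the path backwards, so that its running average becomes a martingale, and compare this martingale with a diffusion whose covariance depends on its position.

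\section{Walks with a Prescribed Endpoint}

Fix a finite set $\mS\subset\Z^d$ that lies in no affine hyperplane, with positive weights $\mu(s)$ summing to one. Let $S_n=X_1+\cdots+X_n$ be the associated random walk, and let $\mP$ be the interior of the convex hull of $\mS$. For each $v\in\mP$ there is a unique $\theta(v)\in\R^d$ such that the \emph{tilted law} $\mu_v(s)\propto\mu(s)e^{\theta(v)\cdot s}$ has mean $v$. We write $\Sigma(v)$ for its covariance matrix and $\PP_v$ for the law of the tilted walk. The rate function
\[ I(v)=\sup_{\theta\in\R^d}\Big(\theta\cdot v-\log\sum_{s\in\mS}\mu(s)e^{\theta\cdot s}\Big) \]
is analytic on $\mP$, with gradient $\theta(v)$ and Hessian $\Sigma(v)^{-1}$. Let $\Lambda$ be the lattice generated by $\mS-\mS$, let $\nu$ be its index in $\Z^d$, and let $\Lambda_n$ be the coset of $\Lambda$ containing $S_n$. Whenever we condition on $S_n=z$, this event is assumed to have positive probability.

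An open set $\Omega\subset\R^d$ is \emph{Lipschitz} if, near each boundary point and after a rotation, it is the region above the graph of a Lipschitz function. A \emph{constraint of shape $\Omega$} is a sequence of sets $A_k\subset\Z^d$ for which there is a constant $b$ with
\[ z\in A_k\iff z/k\in\Omega\qquad\text{whenever } z\in\Z^d \text{ and }\dist(z,k\,\partial\Omega)>b. \]
The allowance $b$ absorbs the starting point and the choice between strict and weak inequalities. We study the \emph{ballot probability} and the \emph{escape probability},
\[ B_n(z)=\PP(S_k\in A_k\text{ for }1\le k\le n\mid S_n=z),\qquad \Psi(v)=\PP_v(S_k\in A_k\text{ for all }k\ge1). \]
Tilting does not change $B_n$. The constraint is \emph{non-degenerate} if $\Psi>0$ on $\Omega\cap\mP$.

The main example comes from a Lipschitz cone $K\ne\R^d$ and a starting point $x\in\Z^d$, with $\Omega=K$ and $A_k=(K-x)\cap\Z^d$. All open convex cones other than $\R^d$ are Lipschitz, as are the complements of their closures. We let $\tau_x$ be the first $k\ge1$ with $x+S_k\notin K$; everything below also holds if $\overline K$ is used in these two definitions. For $v\in\mP$, let $u_v$ be the positive solution of $\sum_{i,j}\Sigma_{ij}(v)\partial_i\partial_ju=0$ in $K$ that vanishes on $\partial K$ and equals one at a fixed point of $K$. It is unique and homogeneous, and we call its degree the \emph{exponent} of $K$ for $\Sigma(v)$. The exponent of $\R^d$ is zero, with harmonic function $1$.

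\begin{rem}
If $0\in\mP$ and $x\in K$ is far enough from $\partial K$, then the cone constraint is non-degenerate. Indeed, the walk can follow any polygonal line within a bounded distance, so it can travel inside $K$ to a point near $Rv$ for any $v\in K\cap\mP$ and large $R$. From there the tilted walk survives with positive probability, by the law of large numbers.
\end{rem}

The following two theorems are the closest earlier results. We state them for finite step sets, and neither is used in our proofs.

\begin{theorem}[{Diffusive Endpoints~\cite{DW15,DW19}}]\label{thm:DW}
Suppose the walk has zero drift and $\nu=1$, and let $K$ be a convex cone with exponent $p$ for $\Sigma(0)$. For fixed $x\in K$ there is a constant $V(x)$ such that, uniformly in $y\in K\cap\Z^d$,
\[ n^{(p+d)/2}\,\PP(x+S_n=y,\ \tau_x>n)=V(x)\,u_0(y/\sqrt n)\,e^{-y\cdot\Sigma(0)^{-1}y/2n}+o(1). \]
\end{theorem}

Raschel and Tarrago~\cite{RTa} refined this for diffusive endpoints close to the boundary. Endpoints escaping along an interior direction were studied by Lecouvey, Lesigne and Peign\'e~\cite{LLP}. A boundary direction of the quadrant was recently treated by Nguyen and Wachtel.

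\begin{theorem}[{Endpoints Along an Axis~\cite{NW}}]\label{thm:NW}
Let $K=(0,\infty)^2$ and $\nu=1$, and suppose the drift is $(a,0)$ with $a>0$. There are a harmonic function $W$, a renewal function $H$ and a Gaussian function $g$ such that, uniformly for $y_1>3an/4$ and $0<y_2=o(\sqrt n)$,
\[ \PP(x+S_n=y,\ \tau_x>n)=\frac{H(y_2)}{n^2}\Big(W(x)\,g\Big(\frac{y_1-an}{\sqrt n}\Big)+o(1)\Big). \]
\end{theorem}

For a free endpoint, the tail of $\tau_x$ is known for zero drift~\cite{DW15}, for drifts that hold the walk near the apex~\cite{Dur}, and in the setting of Theorem~\ref{thm:NW}. Garbit and Raschel~\cite{GR16} found its exponential rate for every drift in a convex cone. For Brownian motion they obtained exact asymptotics in six regimes~\cite{GR14}. Three of these require a cone with analytic boundary, and they left open the case where the drift has infinitely many nearest points in the cone.

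\subsection{Our Results}

Our main result extends Bertrand's theorem to all dimensions.

\begin{theorem}[Uniform Ballot Theorem]\label{thm:main}
Fix a non-degenerate constraint of Lipschitz shape $\Omega$ and a compact set $Q\subset\mP$. Then
\[ B_n(z)\sim\Psi(z/n) \]
as $n\to\infty$ and $\dist(z,n\,\partial\Omega)\to\infty$, uniformly for $z/n\in\Omega\cap Q$.
\end{theorem}

The distance may grow arbitrarily slowly, and Example~\ref{ex:hook} shows that it must grow. By the local limit theorem, the total weight of the constrained walks ending at $z=nv$ is therefore asymptotic to
\[ \frac{\nu\,\Psi(v)}{(2\pi n)^{d/2}\sqrt{\det\Sigma(v)}}\;e^{-nI(v)}. \]
Both sides in Theorem~\ref{thm:main} become small near $\partial\Omega$. Their size is governed by the operator
\[ \mL=\frac12\sum_{i,j}\Sigma_{ij}(v)\frac{\partial^2}{\partial v_i\,\partial v_j}. \]

\begin{theorem}[Size of the Ballot Probability]\label{thm:size}
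Keep the assumptions of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Let $v_*\in\partial\Omega\cap\mP$. Let $U$ be a positive solution of $\mL U=0$ in $\Omega$ near $v_*$ that vanishes continuously on $\partial\Omega$. Then $\Psi(v)/U(v)$ has a finite positive limit as $v\to v_*$ in $\Omega$.
\item[(ii)] If $\Omega=K$ is a cone, then $\Psi(v)\asymp u_v(v)$ for $v\in K\cap Q$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio lies between two positive constants. In a cone, Bertrand's $z/n$ is thus replaced by $u_{z/n}(z/n)$. The covariance changes with the endpoint, so the order of vanishing can vary continuously along an edge. Table~\ref{tab} compares the ranges covered.

\begin{rem}
The escape probability for a drift tending to the apex non-tangentially is the subject of~\cite{Van}, where a general conjecture is made and proved for small steps in the quadrant. Theorem~\ref{thm:size} concerns the tilted family only, but allows any boundary point and any manner of approach.
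\end{rem}

\begin{table}[ht]
\centering
\begin{tabular}{|llll|}
\hline
Cone & Endpoint & Order of $B_n(z)$ & Covered By\\ \hline
convex & $|z|=O(\sqrt n)$ & $u_0(z)/n^{p}$ & Theorem~\ref{thm:DW} and \cite{RTa}\\
quadrant & $z=(an,0)+O(\sqrt n)$ & $z_2/n$ & Theorem~\ref{thm:NW} and \cite{NW}\\
any & $z/n\to v\in K\cap\mP$ & $1$ & Lemma~\ref{lem:interior}; compare \cite{LLP}\\
Lipschitz & $z/n\in K\cap Q$ & $u_{z/n}(z/n)$ & Theorems~\ref{thm:main} and~\ref{thm:size}\\ \hline
\end{tabular}
\caption{Ballot probabilities in cones, for $z$ at a sufficiently large distance from the boundary.}
\label{tab}
\end{table}

Summing over endpoints gives the tail of the exit time. Assume that $0\in\mP$, let $\gamma$ be the minimum of $I$ on $\overline K$, and let $\Pi$ be the set of minimizers. This is a compact subset of $\mP$, because the slope of $I$ along any ray from the origin tends to $+\infty$ at $\partial\mP$.

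We call $K$ \emph{rational polyhedral} if $\overline K$ is a finite union of rational convex polyhedral cones. In that case $\Pi$ is finite, by strict convexity of $I$. For $v\in\Pi$ let $T$ be the tangent cone of $K$ at $v$, so that $K$ agrees with $v+T$ near $v$. Choose a complete unimodular fan in which $\overline T$ is a union of cones~\cite[Section 2.6]{Ful}. For a cone $F\subset\overline T$ of the fan, let $T_F$ be the tangent cone of $T$ along the relative interior of $F$. Let $p_F$ be the exponent of $T_F$ for $\Sigma(v)$, and put $\sigma_F=p_F+\codim F$. Define
\[ \alpha(v)=\frac12\Big(p_{\{0\}}+\min_{F\subset\overline T\cap\theta(v)^\perp}\sigma_F\Big), \]
and let $\beta(v)+1$ be the largest number of cones in a strictly increasing chain of cones attaining this minimum.

\begin{theorem}[Exit Times for Arbitrary Drift]\label{thm:exit}
Let $0\in\mP$, let $K$ be a Lipschitz cone, not necessarily convex, and let $x$ give a non-degenerate constraint.
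\begin{enumerate}
\item[(i)] For any compact neighbourhood $Q\subset\mP$ of $\Pi$,
\[ \PP(\tau_x>n)\asymp n^{d/2}\int_{K\cap Q}u_v(v)\,e^{-nI(v)}\,dv. \]
\item[(ii)] If $K$ is rational polyhedral, then
\[ \PP(\tau_x>n)\sim e^{-\gamma n}\sum_{v\in\Pi}C_v(n)\,n^{-\alpha(v)}(\log n)^{\beta(v)}, \]
where each $C_v(n)$ is positive and depends on $n$ only through its residue modulo $\nu$.
\end{enumerate}
\end{theorem}

Part (i) allows $\Pi$ to be infinite. The logarithms in part (ii) never occur for convex cones, but they do occur for non-convex cones in dimension three (Example~\ref{ex:log}).

Section~\ref{sec:reverse} introduces the reversed bridge and explains the difficulty at the boundary. Theorems~\ref{thm:main} and~\ref{thm:size} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:exit} in Section~\ref{sec:exit}.

\section{Reversed Bridges and Ballot Problems}\label{sec:reverse}

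Let $\varphi_v$ be the centred Gaussian density with covariance $\Sigma(v)$. The local limit theorem~\cite[Section 22]{BR} gives
\begin{equation}\label{eq:llt}
\PP_v(S_k=z)=\nu k^{-d/2}\Big(\varphi_v\Big(\frac{z-kv}{\sqrt k}\Big)+O(k^{-1/2})\Big)
\end{equation}
uniformly for $z\in\Lambda_k$. Its proof by Fourier inversion is uniform for $v$ in compact subsets of $\mP$. For $z/k\in\mP$ we also have $\PP(S_k=z)=e^{-kI(z/k)}\PP_{z/k}(S_k=z)$.

Put $M_k=S_k/k$. Given $S_n=z$, the sequence $M_n,M_{n-1},\dots,M_1$ is a Markov chain whose transitions do not depend on $n$ or $z$. It is also a martingale, a fact that underlies a classical proof of the ballot theorem~\cite{Durrett}.

\begin{lemma}\label{lem:chain}
Given $M_k=w$, the increment $M_{k-1}-M_k$ has mean zero and size $O(1/k)$. Uniformly for $w$ in a compact subset of $\mP$, its covariance is $k^{-2}(\Sigma(w)+O(k^{-1/2}))$, and for fixed $j$ any $j$ of the first $k$ steps have joint law $(1+O(k^{-1/2}))\mu_w^{\otimes j}$.
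\end{lemma}

\begin{proof}
We have $M_{k-1}-M_k=(M_k-X_k)/(k-1)$, and $\EE[X_k\mid S_k]=M_k$ by exchangeability. The conditional probability that $j$ given steps equal $s_1,\dots,s_j$ is
\[ \mu_w(s_1)\cdots\mu_w(s_j)\,\frac{\PP_w(S_{k-j}=kw-s_1-\cdots-s_j)}{\PP_w(S_k=kw)}. \]
The quotient is $1+O(k^{-1/2})$ by~\eqref{eq:llt}. Taking $j=1$ gives the covariance.
\end{proof}

This already settles interior directions.

\begin{lemma}\label{lem:interior}
If $n\to\infty$ and $z/n\to v\in\Omega\cap\mP$, then $B_n(z)\to\Psi(v)$. Moreover, $\Psi$ is continuous on $\Omega\cap\mP$.
\end{lemma}

\begin{proof}
By Doob's inequality, $\max_{m\le k\le n}|M_k-M_n|\le t$ except with probability $O(1/(mt^2))$. For small fixed $t$ and large $m$ and $n$, this event implies all the constraints at times $k\ge m$. The law of the first $m$ steps tends to $\mu_v^{\otimes m}$. Letting $n\to\infty$ and then $m\to\infty$ gives the limit. Continuity follows by a diagonal argument, since the limit holds along every sequence with $z/n\to v$.
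\end{proof}

\begin{example}\label{ex:hook}
An election with $d+1$ candidates corresponds to $\mS=\{0,e_1,\dots,e_d\}$. Then $v$ records vote shares, and $\mL$ is the Wright--Fisher operator, with $\Sigma(v)=\operatorname{diag}(v)-vv^{\mathsf T}$. If the totals are $a_0\ge\cdots\ge a_d$, then this weak order holds throughout the count with probability~\cite{Mac}
\[ \prod_{i<j}\frac{a_i-a_j+j-i}{a_i+j-i}. \]
Hence $\Psi=\prod_{i<j}(1-a_j/a_i)$. For shares bounded away from zero, the ratio of the two expressions tends to one exactly when all the gaps $a_i-a_{i+1}$ tend to infinity.
\end{example}

Near $\partial\Omega$ the error in Lemma~\ref{lem:interior} is larger than the probability being estimated. Lemma~\ref{lem:chain} suggests comparing $M_k$ with the diffusion generated by $\mL$ at time $1/k-1/n$, so that $U(M_k)$ should be almost a martingale. The obstacle is that the derivatives of $U$ are singular at the boundary. We shift the argument of $U$ inwards, by much more than one step and much less than the diffusive scale, and add a correction that absorbs the remaining errors.

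Correcting a harmonic function to obtain a supermartingale is an established method for centred walks and chains in cones~\cite{Var,DW24,DZ}, and a time-dependent shift appears in~\cite{DW19}. Here we apply these ideas to the reversed bridge, with an explicit correction that keeps the \emph{relative} error small at every boundary point.

\section{Asymptotics of Ballot Probabilities Near the Boundary}\label{sec:proof}

Fix $v_*\in\partial\Omega\cap\mP$. There are a unit vector $e$ and a Lipschitz function $\delta:\R^d\to\R$, with $\delta(w+te)=\delta(w)+t$, such that $\Omega$ agrees near $v_*$ with $G=\{\delta>0\}$. The function $|\delta|$ is comparable to the distance to $\partial G$. Thus, for large $k$ and $z/k$ near $v_*$,
\begin{equation}\label{eq:legal}
k\,\delta(z/k)\ge C\implies z\in A_k\implies k\,\delta(z/k)\ge-C.
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\BB(a,r)$ is an open ball.

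Let $U$ be as in Theorem~\ref{thm:size}(i). Such a function exists: solve the Dirichlet problem in the intersection of $G$ with a small ball, with boundary values $\delta$.

\subsection{Estimates for Harmonic Functions}

We use two classical facts about uniformly elliptic equations $\sum a_{ij}\partial_i\partial_jf=0$ with smooth coefficients. They hold for bounded $r$, and for all $r$ when the coefficients are constant. The constants depend only on the ellipticity, the smoothness bounds and the Lipschitz constant of $\delta$.
\begin{itemize}
\item[(E1)] \emph{Harnack and Schauder estimates}~\cite{GT}. A positive solution $f$ in $\BB(a,r)$ satisfies $|\nabla^jf(a)|\le Cr^{-j}f(a)$ for $j\le3$.
\item[(E2)] \emph{Boundary Harnack principle}~\cite{Anc,DS}. There is $\omega\in(0,1)$ with the following property. Let $a\in\overline G$, and let $f_1,f_2$ be positive solutions in $G\cap\BB(a,r)$ vanishing continuously on $\partial G\cap\BB(a,r)$. For $s\le cr$, the oscillation of $\log(f_1/f_2)$ on $G\cap\BB(a,s)$ is at most $C(s/r)^\omega$.
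\end{itemize}

For $a$ near $v_*$, freeze the coefficients of $\mL$ at $a$. Let $h_a$ be the positive solution of the frozen equation in $G$ that vanishes on $\partial G$ and has $h_a(v_*+e)=1$. By (E2) it is unique. It is the normalized limit, as $R\to\infty$, of the probability that Brownian motion with covariance $\Sigma(a)$ leaves $\{0<\delta<R\}$ through $\{\delta=R\}$. Translating the Brownian path along $e$ shows that $\partial_eh_a\ge0$. For such monotone solutions,
\begin{equation}\label{eq:h}
\partial_eh_a\asymp h_a/\delta;
\end{equation}
see~\cite[Chapter 11]{CS}. Indeed, the upper bound is (E1). For the lower bound, uniform decay at a Lipschitz boundary gives a point $w'$ below $w$ with $\delta(w')=c\,\delta(w)$ and $h_a(w')\le h_a(w)/2$. Harnack's inequality makes the values of $\partial_eh_a$ on the segment $[w',w]$ comparable.

\begin{lemma}\label{lem:freeze}
There is $r_0>0$ such that, for each $a\in\overline G$ near $v_*$, there is a number $c(a)=O(1)$ with
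\begin{equation}\label{eq:freeze}
\log\frac{U(w)}{h_a(w)}=c(a)+O\big(r^\omega+r|\log\delta(w)|\big)\qquad\text{for }r\le r_0\text{ and }w\in G\cap\BB(a,r^2).
\end{equation}
The implied constants do not depend on $a$. Moreover, $\partial_eU\ge cU/\delta$ in $G$ near $v_*$.
\end{lemma}

\begin{proof}
Write $h=h_a$. Integrating~\eqref{eq:h} gives $c\delta^C\le h\le C\delta^c<1$ near $v_*$. In $G\cap\BB(a,r)$ we have $\mL h=O(rh/\delta^2)$, and
\[ \mL(h^t)=th^t\Big(\frac{\mL h}{h}+\frac{t-1}{2}\,\nabla\log h\cdot\Sigma\,\nabla\log h\Big). \]
By~\eqref{eq:h}, for a large constant $C$ the function $h^{1+Cr}$ is a subsolution there and $h^{1-Cr}$ is a supersolution. Let $f$ solve $\mL f=0$ in $G\cap\BB(a,r)$ with boundary values $h$. The maximum principle gives $h^{1+Cr}\le f\le h^{1-Cr}$. Applying (E2) to $U/f$ now proves~\eqref{eq:freeze}, with some number $c_r$ in place of $c(a)$.

Evaluating at $w=a+r^2e/8$ shows that $c_r-c_{r'}=O(r^\omega)$ for $r/2\le r'\le r$, and that $c_{r_0}=O(1)$. Hence $c_r=c(a)+O(r^\omega)$ for some $c(a)=O(1)$.

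For the last claim, take $a\in G$ and $r=\delta(a)^{1/2}$. On $\BB(a,c\,\delta(a))$, the function $\log(U/h_a)$ has oscillation $O(\delta(a)^{\omega/2})$ and second derivatives $O(\delta(a)^{-2})$. Its gradient at $a$ is therefore $O(\delta(a)^{\omega/4-1})$, and the claim follows from~\eqref{eq:h}.
\end{proof}

We can now fix $\rho>0$ and $c_0\in(0,1]$ such that~\eqref{eq:legal} holds in $\BB(v_*,5\rho)$, the closure of this ball lies in $\mP$, and
\begin{equation}\label{eq:U1}
|\nabla^jU|\le CU/\delta^j\quad(j\le3),\qquad \partial_eU\ge c_0U/\delta\qquad\text{on }G\cap\BB(v_*,5\rho).
\end{equation}
Integration gives, for $w\in G\cap\BB(v_*,4\rho)$ and $0\le t\le\rho$,
\begin{equation}\label{eq:U2}
\Big(1+\frac t{\delta(w)}\Big)^{c_0}\le\frac{U(w+te)}{U(w)}\le\Big(1+\frac t{\delta(w)}\Big)^{C},\qquad U(w)\ge c\,\delta(w)^C.
\end{equation}

\subsection{Martingale Computations}

\paragraph{Running assumptions on $m$ and $D$}
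We take a large exponent $q\ge1$, fixed below, and parameters $m\in\Z$ and $D$ that are sufficiently large in terms of $q$. We condition on $S_n=z$, where
\[ n\ge\max(m,D^2),\qquad z\in A_n,\qquad v=z/n\in\BB(v_*,2\rho). \]
Constants do not depend on $m$, $D$, $n$ or $z$. Put $\kappa=c_0/4$ and $\varepsilon=m^{-\kappa/2}+D^{-\kappa}$. For $m\le k\le n$ define
\[ r_k=\Big(\frac1k-\frac1n+\frac{D^2}{n^2}\Big)^{1/2},\qquad \lambda_k=\frac1{kr_k},\qquad g_k=\lambda_k^{1/2}r_k,\qquad \eta_k=\lambda_k^\kappa. \]
Here $r_k$ is the diffusive scale, $\lambda_k$ is the ratio of the step size to that scale, and $g_k$ is the shift. Since $\lambda_k^{-2}=k(n-k)/n+D^2k^2/n^2$, we have
\begin{equation}\label{eq:lambda}
\tfrac14\min(k,\,n-k+D^2)\le\lambda_k^{-2}\le k.
\end{equation}
Thus $\lambda_k$ is small, $kg_k=\lambda_k^{-1/2}$ is large, and
\[ r_k\le k^{-1/2}\le\lambda_k,\qquad \eta_k\le C\varepsilon,\qquad \sum_{k=m}^n\lambda_k^{2+\kappa}\le C\varepsilon. \]
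Each of $r_k,\lambda_k,g_k,\eta_k$ changes by a factor $1+O(\lambda_k^2)$ when $k$ is replaced by $k-1$.

Our correction term is
\[ Y_k(w)=\sqrt{U(w)\,U(w+r_ke)}\,\Big(\frac{R_k(w)}{r_k}\Big)^q,\qquad R_k(w)=\big(r_k^2+|w-v|^2\big)^{1/2}. \]
By~\eqref{eq:U2},
\begin{equation}\label{eq:Y}
\Big(1+\frac{r_k}\delta\Big)^{c_0/2}\Big(\frac{R_k}{r_k}\Big)^q\le\frac{Y_k}U\le\Big(1+\frac{r_k}\delta\Big)^{C}\Big(\frac{R_k}{r_k}\Big)^q.
\end{equation}
The square root makes $Y_k$ decrease on average near the boundary, and the last factor makes it decrease on average far from $v$.

\begin{lemma}\label{lem:step}
Let $q$ be large enough. Let $\tM_k$ denote either $M_k$ for all $k$, or $M_k+g_ke$ for all $k$. Suppose that $m<k\le n$, that $|M_k-v|\le\rho$, and that $w=\tM_k$ satisfies $\delta(w)\ge g_k/2$. Then, conditionally on $M_k$,
\begin{gather}
\EE\,Y_{k-1}(\tM_{k-1})\le(1-\lambda_k^2)Y_k(w)+C\lambda_k^2U(w),\label{eq:stepa}\\
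\big|\EE\,U(\tM_{k-1})-U(w)\big|+\eta_{k-1}\EE\,Y_{k-1}(\tM_{k-1})-\eta_kY_k(w)\le C\lambda_k^{2+\kappa}\big(U(w)-\eta_kY_k(w)\big)_+.\label{eq:stepb}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $k$, evaluate functions at $w$, and put $\Theta=\delta^{-2}+r^{-2}$. Let $\Delta=\tM_{k-1}-\tM_k$. Lemma~\ref{lem:chain}, together with $|g_{k-1}-g_k|\le C\lambda^2g$ and $g\le\lambda$, gives
\[ |\Delta|\le C/k\le C\lambda^{1/2}\Theta^{-1/2},\qquad |\EE\Delta|\le Ck^{-2}\lambda^{1/2}/r,\qquad \EE\,\Delta\Delta^{\mathsf T}=k^{-2}\big(\Sigma(w)+O(\lambda)\big). \]
Both $f=U$ and $f=Y$ satisfy $|\nabla^jf|\le Cf\Theta^{j/2}$ for $j\le3$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
k^2\big(\EE f(w+\Delta)-f\big)=\mL f+O(\lambda^{1/2}\Theta f),
\end{equation}
where the implied constant may depend on $q$.

In the next two displays, $c$ and $C_1$ are independent of $q$. Write $Y=\sqrt U\,Z$. Since $\mL U=0$, the bounds~\eqref{eq:U1} give
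\[ \frac{\mL\sqrt U}{\sqrt U}=-\frac18\nabla\log U\cdot\Sigma\,\nabla\log U\le-\frac c{\delta^2},\qquad \frac{|\nabla Z|^2}{Z^2}+\frac{|\nabla^2Z|}Z\le\frac{C_1}{r^2}+\frac{C_q}{R^2}. \]
Use the product rule, and bound the cross term by the arithmetic--geometric mean inequality. After changing the constants, this gives the first of the estimates
\[ \frac{\mL Y}Y\le-\frac c{\delta^2}+\frac{C_1}{r^2}+\frac{C_q}{R^2},\qquad \frac{Y_{k-1}(w+\Delta)}{Y_k(w+\Delta)}\le1+\frac1{k^2}\Big(\frac{C_1-q/2}{r^2}+\frac{C_q}{R^2}\Big). \]
For the second, note that passing from $k$ to $k-1$ adds $1/(k(k-1))$ to both $r^2$ and $R^2$. It changes $U(\cdot+re)$ by a factor $1+O(\lambda^2)$, where $\lambda^2=k^{-2}r^{-2}$. Also $R_k(w+\Delta)\ge R/2$, and the terms of order $\lambda^4$ are absorbed because $\lambda$ is small in terms of $q$. Enlarging $C_1$, the second estimate holds for $\eta_kY_k$ as well.

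Choose $q\ge4C_1+6$. Combining these estimates with~\eqref{eq:taylor}, the relative increase in expectation of each of $Y$ and $\eta Y$ is at most
\[ k^{-2}\big(CR^{-2}-c\delta^{-2}-2r^{-2}\big). \]
Moreover, \eqref{eq:taylor} gives $k^2|\EE\,U(w+\Delta)-U|\le C\lambda^{1/2}\Theta U\le C\eta^2\Theta Y$, and $\eta$ is small. With a smaller $c$, put $H=CR^{-2}-c\delta^{-2}-r^{-2}$. Then
\[ \EE\,Y_{k-1}(w+\Delta)-(1-\lambda^2)Y\le k^{-2}YH, \]
and the left side of~\eqref{eq:stepb} is at most $k^{-2}\eta YH$.

If $H\le0$, both claims follow. Otherwise $R\le Cr$ and $\delta\ge cr$. Then~\eqref{eq:Y} gives $Y\le CU$, and hence $U\le2(U-\eta Y)$. Since $k^{-2}H\le C\lambda^2$, both claims follow again.
\end{proof}

Define
\[ W_k^+=(U+\eta_kY_k)(M_k+g_ke),\qquad W_k^-=(U-\eta_kY_k)_+(M_k), \]
where $W_k^-=0$ unless $M_k\in G\cap\BB(v_*,4\rho)$. We use three events:
\begin{align*}
\sA_k&=\{S_j\in A_j\text{ for }k\le j\le n\},\\
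\sE_k&=\sA_k\cap\{|M_j-v|\le\rho\text{ for }k\le j\le n\},\\
\sF_k&=\{W_j^->0\text{ for }k\le j\le n\}.
\end{align*}
If $W_k^->0$, then~\eqref{eq:Y} gives
\begin{equation}\label{eq:support}
\delta(M_k)>r_k\eta_k^{2/c_0}=g_k\qquad\text{and}\qquad|M_k-v|\le r_k/\eta_k\le k^{-1/4}.
\end{equation}
By~\eqref{eq:legal}, it follows that $\sF_k\subset\sE_k\subset\sA_k$.

\begin{proposition}\label{prop:mart}
Let $q$ be large enough. For $m\le k\le n$,
\begin{equation}\label{eq:upper}
\EE[W_k^+;\sE_k]+m\,\PP(\sA_k\setminus\sE_k)\le(1+C\varepsilon)W_n^+\le CU(v+De/n).
\end{equation}
If also $n\delta(v)\ge D$, then $W_n^\pm=(1+O(\varepsilon))U(v)$ and
\begin{equation}\label{eq:lower}
\EE[U(M_k);\sF_k]=(1+O(\varepsilon))U(v),\qquad \EE[Y_k(M_k);\sF_k]\le CU(v).
\end{equation}
\end{proposition}

\begin{proof}
We have $r_n=D/n$, $g_n=\sqrt D/n$ and $\eta_n=D^{-\kappa}$. The statements about $W_n^\pm$ then follow from~\eqref{eq:legal}, \eqref{eq:U2} and~\eqref{eq:Y}.

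Run the chain from time $n$ down to time $k$, stopping at the first $j$ for which $\sE_j$ fails. Before stopping, \eqref{eq:legal} shows that the shifted version of Lemma~\ref{lem:step} applies. Each step therefore multiplies the expectation of the stopped process $W^+$ by at most $1+C\lambda_j^{2+\kappa}$.

On $\sA_k\setminus\sE_k$ we stop at a time $j$ with $|M_j-v|>\rho$ and $\delta(M_j+g_je)\ge1/j$. By~\eqref{eq:U2} and~\eqref{eq:Y},
\[ W_j^+\ge c\,j^{-\kappa/2}j^{-C}(\rho\sqrt j/2)^q, \]
with $C$ independent of $q$. For large $q$ and $m$ this is at least $j\ge m$. This proves~\eqref{eq:upper}, and we now fix $q$.

On $\sF_j$ the unshifted version of Lemma~\ref{lem:step} applies, by~\eqref{eq:support}. Hence
\[ \EE[W_{j-1}^-;\sF_{j-1}]=\EE[W_{j-1}^-;\sF_j]\ge(1-C\lambda_j^{2+\kappa})\,\EE[W_j^-;\sF_j]. \]
Since $W_k^-\le U(M_k)\le W_k^+$ on $\sF_k$, the first part of~\eqref{eq:lower} follows. Finally, put $y_j=\EE[Y_j(M_j);\sF_j]$. Then $y_n\le CU(v)$, and~\eqref{eq:stepa} gives $y_{j-1}\le(1-\lambda_j^2)y_j+C\lambda_j^2U(v)$. The second part follows by induction.
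\end{proof}

Apply~\eqref{eq:upper} with fixed admissible parameters $m=k=m_0$ and $D=D_0$. On $\sE_{m_0}$ the variable $W^+_{m_0}$ is bounded below, and $B_n(z)\le\PP(\sA_{m_0})$. Thus, for all large $n$,
\begin{equation}\label{eq:apriori}
B_n(z)\le CU\Big(\frac{z+D_0e}n\Big)\qquad\text{for }z\in A_n\text{ with }z/n\in\BB(v_*,2\rho).
\end{equation}

\subsection{Computing the Limit}

Assume now that $v\in\BB(v_*,\rho)$ and $n\delta(v)\ge D$. Set
\[ f_k(w)=\frac{B_k(kw)}{U(w)},\qquad \pi_k(w)=\frac{U(w)}{U(v)}\,\PP(M_k=w,\ \sF_k). \]
By~\eqref{eq:lower}, the measure $\pi_k$ has mass $1+O(\varepsilon)$. The Markov property gives $B_n(z)=\EE[B_m(S_m);\sA_m]$. On $\sE_m$ we have $B_m(S_m)\le CW_m^+$, by~\eqref{eq:apriori} and $mg_m\ge D_0$. Subtracting the first part of~\eqref{eq:lower} from~\eqref{eq:upper} shows that $\sA_m\setminus\sF_m$ contributes $O(\varepsilon U(v))$. Therefore
\begin{equation}\label{eq:rep}
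0\le f_n(v)-\sum_w\pi_m(w)f_m(w)\le C\varepsilon.
\end{equation}

To see that $f_n(v)$ converges, we show that the measures $\pi_m$ arising from different endpoints overlap.

\begin{lemma}\label{lem:overlap}
There are constants $N$ and $c_1>0$ with the following property. If $m$ and $D$ are large, $n\ge4m$ and $|v-v_*|\le m^{-1/2}$, then $\pi_m(w')\ge c_1m^{-d/2}$ for every $w'$ in
\[ \mW_m=\big\{w'\in m^{-1}\Lambda_m:\ |w'-v_*-Nm^{-1/2}e|\le m^{-1/2}\big\}. \]
\end{lemma}

\begin{proof}
For $m\le k\le2m$ we have $r_k\asymp m^{-1/2}$. By~\eqref{eq:lower}, \eqref{eq:Y} and Markov's inequality, there is a constant $C_2$ such that $\pi_{2m}$ gives mass at least $1/2$ to the points $w$ with
\[ |w-v_*|\le C_2m^{-1/2},\qquad \delta(w)\ge m^{-1/2}/C_2. \]
Fix such a $w$ and fix $w'\in\mW_m$. Applying~\eqref{eq:llt} under $\PP_{v_*}$ gives $\PP(M_m=w'\mid M_{2m}=w)\ge c_Nm^{-d/2}$.

Condition on both $M_m=w'$ and $M_{2m}=w$. For $k=2m-j$ with $0\le j\le m$, write
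\[ M_k=w+\frac jk(w'-w)+\frac{\xi_j}k, \]
so that $\xi_j$ is the deviation of $S_k$ from its linear interpolation. Since $w'-w=m^{-1/2}(Ne+O(1))$, for large $N$ we have
\begin{equation}\label{eq:depth}
\delta(M_k)\ge m^{-1/2}\Big(\frac1{C_2}+\frac{Nj}{4m}\Big)-\frac{C|\xi_j|}m.
\end{equation}
The increments of $\xi$ are bounded, exchangeable and sum to zero. Doob's inequality for the martingale $\xi_j/(m-j)$, used from both ends of the interval, gives $\EE\max_{i\le j}|\xi_i|^2\le Cj$ with $C$ independent of $N$. So for any $t\in(0,1)$, with probability at least $1/2$,
\[ |\xi_j|\le C\sqrt{tm}\ \text{ for }j\le tm\qquad\text{and}\qquad|\xi_j|\le C\sqrt m\ \text{ for }j\le m. \]
Choose $t$ small and then $N$ large. On this event, \eqref{eq:depth} gives $\delta(M_k)\ge m^{-1/2}/(2C_2)$ for $m\le k\le2m$, and also $|M_k-v|\le C_Nm^{-1/2}$. Hence $Y_k(M_k)\le C_NU(M_k)$, so that $W_k^->0$ once $\varepsilon$ is small. Finally, $U(w')\ge c_NU(w)$ by integrating~\eqref{eq:U1} along $[w,w']$. Summing over $w$ proves the lemma.
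\end{proof}

\begin{proposition}\label{prop:limit}
There is $\ell\in(0,\infty)$ such that $f_n(v)\to\ell$ whenever $n\to\infty$, $v\to v_*$ and $n\delta(v)\to\infty$.
\end{proposition}

\begin{proof}
Let $\ell_-$ and $\ell_+$ be the lower and upper limits. They are finite by~\eqref{eq:apriori} and~\eqref{eq:U2}. Choose two sequences of pairs $(n,v)$ realizing them. For fixed large $m$ and $D$, both~\eqref{eq:rep} and Lemma~\ref{lem:overlap} apply far enough along each sequence.

By~\eqref{eq:support} and~\eqref{eq:lambda}, the points $w$ in the support of $\pi_m$ satisfy $|w-v_*|\le2m^{-1/4}$ and $m\delta(w)\ge cm^{1/4}$. At these points $\ell_--o(1)\le f_m(w)\le\ell_++o(1)$ as $m\to\infty$. The set $\mW_m$ has at least $cm^{d/2}$ points, so the measures from the two sequences share a part of mass at least $c>0$. Subtracting the two instances of~\eqref{eq:rep} gives
\[ \ell_+-\ell_-\le(1-c)(\ell_+-\ell_-)+o(1)+O(\varepsilon). \]
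Letting $m,D\to\infty$ shows that $\ell_+=\ell_-$.

By~\eqref{eq:rep} and Lemma~\ref{lem:overlap}, the limit is positive if, for one large $m$, some walk obeying the constraint has $M_m\in\mW_m$. Fix a small $t>0$. Since $\Psi(v_*+te)>0$, there is an infinite walk obeying the constraint with positions $z_j=j(v_*+te)+o(j)$. Follow it until time $j=\lfloor N\sqrt m/t\rfloor$. As $v_*$ is a convex combination of steps, we can continue with positions $z_k=z_j+(k-j)v_*+O(1)$. Then, uniformly for $j\le k\le m$,
\[ \frac{z_k}k=v_*+\frac{N\sqrt m}k\big(e+o(1)\big). \]
For large $m$ these points lie within $2t$ of $v_*$, they obey the constraint by~\eqref{eq:legal}, and $z_m/m\in\mW_m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:size}]
Let $v_i\to v_*$ in $\Omega$. By Lemma~\ref{lem:interior}, we can choose $n_i\to\infty$ and $z_i$ with $z_i/n_i\to v_*$, with $n_i\delta(z_i/n_i)\to\infty$, and with $f_{n_i}(z_i/n_i)-\Psi(v_i)/U(v_i)\to0$. Proposition~\ref{prop:limit} then gives $\Psi(v_i)/U(v_i)\to\ell$, which is Theorem~\ref{thm:size}(i).

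By compactness, it suffices to prove Theorem~\ref{thm:main} along sequences for which $z/n$ converges. If the limit lies in $\Omega$, use Lemma~\ref{lem:interior} and non-degeneracy. If it lies on $\partial\Omega$, then both $B_n(z)$ and $\Psi(z/n)$ are asymptotic to $\ell\,U(z/n)$.

By scaling, a Lipschitz cone is the whole region above a Lipschitz graph, so we may take $G=K$. Then $h_a\asymp u_a$, uniformly for $a$ near $v_*$. Taking $w=a$ and $r\to0$ in~\eqref{eq:freeze} gives $\Psi(a)\asymp U(a)\asymp u_a(a)$ near each boundary point. Near an interior point, both sides are bounded above and below. Compactness gives Theorem~\ref{thm:size}(ii).
\end{proof}

Endpoints at bounded distance from the boundary are handled by retracing a fixed number of steps. For $j\ge1$ put
\[ V_{n,j}(z)=\EE_{v_*}\Big[U\Big(\frac{z-S_j+D_0e}{n-j}\Big);\ z-S_i\in A_{n-i}\text{ for }1\le i\le j\Big], \]
where the expectation is for the unconditioned tilted walk.

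\begin{proposition}\label{prop:layer}
There are numbers $\varepsilon_j\to0$ such that, for fixed large $j$, as $n\to\infty$ and $z/n\to v_*$ with $z\in A_n$,
\[ |B_n(z)-\ell\,V_{n,j}(z)|\le(\varepsilon_j+o(1))\,U\Big(\frac{z+D_0e}n\Big). \]
\end{proposition}

\begin{proof}
Take $m=m_0$, $D=D_0$ and $k=n-j$. For large $n$ we have $\sA_k=\sE_k$ and $kg_k\ge cj^{1/4}$. On $\sE_k$ we compare $B_k(S_k)$ with $\ell\,U(M_k+D_0e/k)$.

If $k\delta(M_k)\ge j^{1/8}$, then by Proposition~\ref{prop:limit} and~\eqref{eq:U2} they differ by at most $\varepsilon_j'W_k^+$, where $\varepsilon_j'\to0$. Otherwise, \eqref{eq:apriori} and~\eqref{eq:U2} bound both by $Cj^{-c_0/8}W_k^+$. Now take expectations and use~\eqref{eq:upper}. By Lemma~\ref{lem:chain}, replacing the law of the last $j$ steps by $\mu_{v_*}^{\otimes j}$ costs a factor $1+o(1)$.
\end{proof}

\section{Asymptotics of Exit Times from Non-Convex Cones}\label{sec:exit}

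We now prove Theorem~\ref{thm:exit}, starting from
\begin{equation}\label{eq:sum}
\PP(\tau_x>n)=\sum_z\PP(S_n=z)B_n(z).
\end{equation}
If $\Pi$ meets $K$, then it consists of the drift alone. In that case $\PP(\tau_x>n)$ has a positive limit, and both parts of the theorem are immediate. We therefore assume that $\Pi\subset\partial K$. Since $\PP(S_n=z)\le e^{-nI(z/n)}$, the terms with $z/n$ outside a fixed neighbourhood of $\Pi$ contribute $O(e^{-(\gamma+c)n})$.

\subsection{Lipschitz Cones}

Cover $\Pi$ by finitely many small balls of the kind used in Section~\ref{sec:proof}. In each ball $U(v)\asymp u_v(v)$, and $\PP(S_n=z)\asymp n^{-d/2}e^{-nI(z/n)}$ for $z\in\Lambda_n$. Moving $v$ by $O(1/n)$ changes $nI(v)$ by $O(1)$.

By~\eqref{eq:apriori} and~\eqref{eq:U1}, each term of~\eqref{eq:sum} is at most $Cn^{d/2}\int Ue^{-nI}$, where the integral is over a ball of radius $c/n$ about $(z+D_0e)/n$. Summing gives the upper bound.

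Conversely, fix a large $D$. To each $v\in K$ in one of the covering balls, assign a point $z\in\Lambda_n$ within $O(1)$ of $nv+De$. Theorems~\ref{thm:main} and~\ref{thm:size}, with~\eqref{eq:U1}, give $B_n(z)\ge cU(z/n)\ge cU(v)$. Each $z$ is assigned to a set of volume $O(n^{-d})$, which gives the lower bound.

By~\eqref{eq:U2}, the integral over the covering balls is at least $cn^{-C}e^{-\gamma n}$. The discarded parts of the sum and of the integral are therefore negligible, and Theorem~\ref{thm:exit}(i) follows.

\subsection{Polyhedral Cones}

Fix $v_*\in\Pi$, with tangent cone $T$ and $\theta=\theta(v_*)$. Minimality of $v_*$ gives $\theta\cdot y\ge0$ on $\overline T$. Let $u$ and $p$ be the harmonic function and the exponent of $T$ for $\Sigma(v_*)$. We take $G=v_*+T$, so that $h_{v_*}$ is a multiple of $u(\cdot-v_*)$.

Since $K$ is rational, $T$ is invariant under translation by a rational subspace containing $v_*$. The function $u$ has the same invariance, and $\theta$ is orthogonal to this subspace. Choose $z_n\in\nu\Z^d$ in the subspace with $z_n=nv_*+O(1)$, and put $y=x+z-z_n$. For $z/n$ near $v_*$, the constraint reads $y\in T$. We fix $n$ modulo $\nu$, so that $y$ ranges over a fixed coset of $\Lambda$.

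By strict convexity of $I$, the terms near $v_*$ with $|y|>n^{3/5}$ contribute $O(e^{-\gamma n-cn^{1/5}})$, and we discard them. For the remaining terms, \eqref{eq:llt} and Taylor's formula give
\begin{equation}\label{eq:gauss}
\PP(S_n=z)\sim c\,n^{-d/2}e^{-\gamma n}\exp\Big(-\theta\cdot(y-x)-\frac{y\cdot\Sigma(v_*)^{-1}y}{2n}\Big).
\end{equation}
For fixed $j$ and $s$ with $z-s\in A_{n-j}$, Lemma~\ref{lem:freeze} with $a=v_*$ and $r\asymp n^{-1/5}$ gives
\begin{equation}\label{eq:Uu}
U\Big(\frac{z-s+D_0e}{n-j}\Big)\sim c\,n^{-p}\,u(y-x-s+D_0e).
\end{equation}
Both estimates are uniform in $y$.

Split the sum among the $d$-dimensional cones of the fan in $\overline T$, sharing each point equally among the cones that contain it. Fix one such cone, with generators $f_1,\dots,f_d$, which form a basis of $\Z^d$. Its lattice points in a given class modulo $\nu\Z^d$ are
\[ y(a)=y_0+\nu\sum_{i=1}^d\lfloor a_i-1\rfloor f_i,\qquad a\in[1,\infty)^d, \]
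for a fixed $y_0$. The sum over this class is thus an integral over $a$. We divide the integral into $d!$ sectors and, after relabelling, consider the sector $a_1\ge\cdots\ge a_d$.

Let $F_i$ be the cone generated by $f_1,\dots,f_i$. Write $T_i$, $p_i$ and $\sigma_i$ for $T_{F_i}$, $p_{F_i}$ and $\sigma_{F_i}$, and let $u^{(i)}$ be the harmonic function of $T_i$. Both $T_i$ and $u^{(i)}$ are invariant under translation by the span of $F_i$. Put
\[ \fm(a)=\prod_{i=1}^da_i^{\,p_{i-1}-p_i}. \]
Call a sequence of points $a$ in the sector \emph{regular} if each $a_i$ is constant or tends to infinity, and each ratio $a_{i+1}/a_i$ converges.

\begin{lemma}\label{lem:sector}
Fix $\zeta\in\R^d$. Along a regular sequence, membership of $y(a)+\zeta$ in $T$ (or in $\overline T$) is eventually constant. If it lies in $T$, then $u(y(a)+\zeta)/\fm(a)$ has a finite positive limit. Consequently $u(y(a)+\zeta)\asymp\fm(a)$ on the part of the sector where $y(a)+\zeta\in T$.
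\end{lemma}

\begin{proof}
Write $y'=y(a)+\zeta=\sum a_i'f_i$, and suppose that exactly $a_1,\dots,a_l$ tend to infinity. For $i\le l$, the point $w_i=a_i^{-1}\sum_{j\ge i}a_j'f_j$ converges to a point $w_i^*=\nu f_i+\sum_{j>i}c_jf_j$ with all $c_j\ge0$.

The point $f_1+\cdots+f_{i-1}+w_i^*$ lies in the relative interior of a cone of the fan containing $F_i$. Near this point, both $T_{i-1}$ and $T_i$ agree with $T$. By translation invariance, $T_{i-1}$ and $T_i$ agree near $w_i^*$. Hence $u^{(i-1)}/u^{(i)}$ has a finite positive limit at $w_i^*$, by (E2).

Now $y'$ is congruent to $a_iw_i$ modulo the span of $F_{i-1}$. So eventually $y'\in T_{i-1}$ if and only if $y'\in T_i$, and likewise for the closures. For $y'\in T_i$, homogeneity gives
\[ \frac{u^{(i-1)}(y')}{u^{(i)}(y')}\sim c\,a_i^{\,p_{i-1}-p_i}. \]
Multiply these relations over $i\le l$, and note that $y'$ is constant modulo the span of $F_l$. This proves the first two claims. The last follows by passing to subsequences, since bounded coordinates may be replaced by their integer parts without changing $y(a)$.
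\end{proof}

By~\eqref{eq:apriori}, \eqref{eq:Uu} and Lemma~\ref{lem:sector}, the quantity $n^pB_n(z)/\fm(a)$ is bounded. Along a regular sequence with $n\to\infty$ and $y(a)\in T$, the quantity $n^pV_{n,j}(z)/\fm(a)$ converges for each fixed $j$, being a finite sum of convergent terms. Proposition~\ref{prop:layer} then shows that $n^pB_n(z)/\fm(a)$ converges too.

Let $k$ be the largest index with $F_k\subset\theta^\perp$. By~\eqref{eq:gauss}, the sector contributes
\[ e^{-\gamma n}n^{-p-d/2}\int\Phi_n(a)\,\fm(a)\,da,\qquad\text{where}\quad0\le\Phi_n(a)\le C\exp\Big(-\frac{ca_1}{\sqrt n}-ca_{k+1}\Big). \]
The term $a_{k+1}$ is omitted if $k=d$. The function $\Phi_n(a)$ converges along every regular sequence for which $a_1/\sqrt n$ has a finite limit.

Set $t_0=\log(\sqrt n/a_1)$, $t_i=\log(a_i/a_{i+1})$ for $0<i<d$, and $t_d=\log a_d$. Then $t_1,\dots,t_d\ge0$ and $t_0+\cdots+t_d=\frac12\log n$. Since $\sigma_i=p_i+d-i$,
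\[ \fm(a)\,da=n^{(p+d)/2}\exp\Big(-\sum_{i=0}^d\sigma_it_i\Big)\,dt_1\cdots dt_d. \]
Let $\sigma=\min_{i\le k}\sigma_i$, and let $J$ be the set of $i\le k$ attaining this minimum. The contribution of the sector becomes
\begin{equation}\label{eq:sector}
e^{-\gamma n}n^{-(p+\sigma)/2}\int\Phi_n\exp\Big(-\sum_{i\notin J}(\sigma_i-\sigma)t_i\Big)\,dt.
\end{equation}
Use the linear relation to eliminate the variable with the smallest index in $J$. For the other $i\in J$ substitute $t_i=s_i\log n$, which produces a factor $(\log n)^{|J|-1}$.

Fix the remaining variables and let $n\to\infty$. If all $s_i>0$ and $\sum s_i<1/2$, then $t_i\to\infty$ for every $i\in J$. The sequence $a$ is then regular and $a_1/\sqrt n$ converges, so the integrand converges. If $\sum s_i>1/2$, the integrand tends to zero.

To apply dominated convergence, we use
\[ \Phi_n\le C\exp\big(-ce^{-t_0}-ce^{t_{k+1}+\cdots+t_d}\big). \]
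This controls $t_{k+1},\dots,t_d$ and negative values of $t_0$. For $i\le k$ outside $J$, positive values of $t_i$ are controlled by $\sigma_i>\sigma$. If $0\notin J$, then each $s_i$ is at most $1/2+|t_0|$. If $0\in J$, then $e^{-t_0}\ge(\sum s_i-1/2)_+$. In both cases there is an integrable majorant. Thus~\eqref{eq:sector} equals
\[ (C'+o(1))\,e^{-\gamma n}n^{-(p+\sigma)/2}(\log n)^{|J|-1} \]
for some $C'\ge0$.

Suppose that $y_0$ lies in the required coset of $\Lambda$, which is true for at least one class in each cone. Where $a_d$ is large, $y(a)$ is far from $\partial T$, and the limit of $\Phi_n$ along regular sequences is positive by Proposition~\ref{prop:limit} and Lemma~\ref{lem:sector}. Hence $C'>0$.

Every chain of cones in $\overline T\cap\theta^\perp$ is part of the flag $F_0\subset\cdots\subset F_k$ of some sector. Summing over classes, sectors and points of $\Pi$ proves Theorem~\ref{thm:exit}(ii).

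\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:size} reduce the asymptotic ballot problem to the boundary behaviour of one elliptic equation. Our arguments use finitely many steps and keep $z/n$ away from the boundary of their convex hull. They give no rate of convergence, and the constants $\ell$ and $C_v(n)$ are obtained as limits, not in closed form. We end with three non-convex examples.

\begin{example}
In an election with three candidates, require that the first is always strictly ahead of at least one other. At the three-way tie, the covariance is isotropic in the plane of centred vote totals, and the allowed region is a wedge of angle $4\pi/3$. Let $(r,\phi)$ be polar coordinates of the centred totals after $n$ votes, with $\phi$ measured from one side of the wedge. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:freeze}, there is $c>0$ such that the ballot probability is asymptotic to
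\[ c\,(r/n)^{3/4}\sin(3\phi/4) \]
whenever $r=o(n/\log^2n)$ and the distance to the sides of the wedge tends to infinity.
\end{example}

\begin{example}
Let $K=\R^d\setminus(-\infty,0]^d$, so that the walk avoids an orthant. Suppose that $0\in\mP$ and that every coordinate of the drift is negative. At a point $v\in\Pi$ we have $\theta(v)\ne0$, so the tangent cone lies in a half-space. This forces $v$ to lie in the relative interior of a facet. Then $p_{\{0\}}=1$ and the minimum of $\sigma_F$ is $2$, attained only in codimension one. For every such step set, in every dimension, and for $x$ far enough inside $K$,
\[ \PP(\tau_x>n)\sim C(n)\,\varrho^{\,n}n^{-3/2},\qquad \varrho=\max_{1\le i\le d}\ \min_{t\in\R}\ \sum_{s\in\mS}\mu(s)e^{ts_i}, \]
with $C(n)$ positive and periodic.
\end{example}

\begin{example}\label{ex:log}
If $K$ is convex and $F\subsetneq F'$, then $T_F\subset T_{F'}$ and so $\sigma_F>\sigma_{F'}$. Hence no logarithm occurs. In contrast, take a large integer $L$ and let
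\[ K=\{z_3>\max(|z_1|,|z_2|)\}\cup\{z_3>\max(-z_1,L|z_2|)\}\subset\R^3. \]
Give the steps $\pm e_1$, $\pm e_2$, $e_3$ and $-e_3$ weights proportional to $1$, $t$, $1/2$ and $2$. Then $\theta(0)=(0,0,\log2)$, so $\Pi=\{0\}$, and $\Sigma(0)$ is proportional to $\operatorname{diag}(1,t,1)$. The set $\overline K\cap\theta(0)^\perp$ is the ray $F=\R_{\ge0}e_1$, and
\[ \sigma_{\{0\}}=p(t)+3,\qquad \sigma_F=\frac{\pi}{2\arctan\big(1/(L\sqrt t)\big)}+2, \]
where $p(t)$ is the exponent of $K$. This exponent is determined by a principal Dirichlet eigenvalue, so it is continuous in $t$.

Since $K$ contains a fixed pyramid, $p(1)$ is bounded independently of $L$. Thus $\sigma_F>\sigma_{\{0\}}$ at $t=1$ when $L$ is large. Since $K$ lies in a half-space, $p(t)\ge1$, while $\sigma_F\to3$ as $t\to0$. Hence $\sigma_F=\sigma_{\{0\}}$ for some $t\in(0,1)$. For this nearest-neighbour walk, and $x$ far enough inside $K$,
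\[ \PP(\tau_x>n)\sim C(n)\,e^{-\gamma n}\,n^{-p(t)-3/2}\log n, \]
where $C(n)>0$ depends only on the parity of $n$.
\end{example}

\end{document}
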